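\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\integ}{\mathbb{Z}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Diagonal hooks and free resolutions of 1-step orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of L\H{o}rincz and Weyman that 1-step orbit closures of Dynkin quivers are normal, have rational singularities, and are minimally resolved by the Kempf--Lascoux--Weyman complex. The inversions in Bott's theorem form a Young diagram, and we count them along its diagonal hooks. Together with a count of entries in $0$--$1$ matrices, this produces the Euler form directly. We also recover the theorem for extended Dynkin quivers and the L\H{o}rincz--Weyman inequality for arbitrary quivers.
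\end{abstract}

\section*{Introduction}

Orbit closures of quivers of types $\mathbb{A}$ and $\mathbb{D}$ are normal with rational singularities by work of Bobi\'nski and Zwara \cite{BZ1,BZ2}. As far as we know, the corresponding question in type $\mathbb{E}$ is unsettled. One class that can be handled in all types at once is that of the \emph{1-step} orbit closures, to which the method of Lascoux \cite{Las} for determinantal varieties applies. Sutar \cite{Sut} carried this out when every vertex is a source or a sink, and L\H{o}rincz and Weyman \cite{LW} did so for every orientation.

In both papers the work lies in bounding a homological degree from below by a value of the Euler form. For a general orientation, each vertex carries two partitions. The proof in \cite{LW} estimates the number of Bott exchanges by an induction, and splits both partitions along their Durfee squares. It then passes to the arrows by Cauchy's formula and Horn-type inequalities for Littlewood--Richardson products. Since the two squares may differ in size, the resulting expression is not yet the Euler form, and it has to be corrected one vertex at a time.

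The point of this note is to use a different square: the Durfee square of the \emph{diagram of inversions} of the two partitions. There is only one such square at each vertex, so no correction is needed. The hooks along its diagonal are bounded by the pigeonhole principle, so no induction is needed. Moreover, the only information required about the Koszul complex is its list of torus weights. Thus Cauchy's formula, the Littlewood--Richardson rule and Horn's inequalities play no part in our proof of the geometric theorems.

The geometric framework and the idea of aiming for the Euler form are those of \cite{Sut,LW}. Lemma \ref{lem:arrows} is a version for weights of a box count of Sutar \cite[Lemma 3.1 of the arXiv version]{Sut}, and cutting a diagram into diagonal hooks goes back to Frobenius. Our contribution is the estimate in Lemma \ref{lem:hooks} and its use here.

Sections \ref{sec:quiv} and \ref{sec:geom} fix notation and state the standard tools. Section \ref{sec:main} contains the proof: two lemmas give a bound valid for every quiver (Theorem \ref{thm:main}), from which the Dynkin and extended Dynkin cases follow (Theorems \ref{thm:dynkin} and \ref{thm:extended}). The bound in \cite[Theorem 3.5]{LW} evaluates the Euler form at a different vector. In Section \ref{sec:durfee} we deduce that statement as well from the same two lemmas. We do not revisit the applications to equations in type $\mathbb{A}$ given in \cite[Section 4]{LW}.

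\section{Quivers and incidence varieties}\label{sec:quiv}

The ground field $k$ is algebraically closed of characteristic zero. Let $Q$ be a finite quiver with vertex set $Q_0$ and arrow set $Q_1$, an arrow $a$ going from $ta$ to $ha$. For $r,s\in\integ^{Q_0}$ put
\[
\langle r,s\rangle=\sum_{x\in Q_0}r_xs_x-\sum_{a\in Q_1}r_{ta}s_{ha},
\qquad E_Q(r)=\langle r,r\rangle .
\]
The Euler form $E_Q$ is positive definite for Dynkin quivers and positive semi-definite for extended Dynkin quivers \cite{Rin}.

Fix $\beta,\gamma\in\nat^{Q_0}$ and let $\alpha=\beta+\gamma$. The group $\GL(\alpha)=\prod_x\GL(\alpha_x)$ acts on
\[
\Rep(Q,\alpha)=\bigoplus_{a\in Q_1}\Hom(k^{\alpha_{ta}},k^{\alpha_{ha}})
\qquad\text{and}\qquad
\Gr(\beta,\alpha)=\prod_{x\in Q_0}\Gr(\beta_x,\alpha_x).
\]
Schofield's incidence variety \cite{Sch} is
\[
Z=\{(V,(R_x))\in\Rep(Q,\alpha)\times\Gr(\beta,\alpha)\mid V(a)(R_{ta})\subset R_{ha}\text{ for all }a\in Q_1\}.
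\]
It is a vector bundle over $\Gr(\beta,\alpha)$, hence smooth and irreducible. The projection $q:Z\to\Rep(Q,\alpha)$ is proper. We write $Y=q(Z)$, with its reduced structure.

\begin{definition}[\cite{LW}]
A representation $V\in\Rep(Q,\alpha)$ is \emph{1-step} if its orbit closure $\overline{\orb}_V$ equals $Y$ for a suitable $\beta$.
\end{definition}

Whenever $V$ is 1-step, we fix such a $\beta$. The map $Z\to Y$ need not be birational.

\section{The geometric technique and Bott's theorem}\label{sec:geom}

Let $A$ be the ring of polynomial functions on $\Rep(Q,\alpha)$. Let $\mathcal{R}_x$ and $\mathcal{Q}_x$ be the tautological subbundle and quotient bundle at the vertex $x$, of ranks $\beta_x$ and $\gamma_x$. The linear equations of the fibers of $Z\to\Gr(\beta,\alpha)$ form the bundle
\[
\xi=\bigoplus_{a\in Q_1}\mathcal{R}_{ta}\otimes\mathcal{Q}_{ha}^*.
\]
By \cite[Theorem 5.1.2]{Wey}, there is a finite minimal complex $F_\bullet$ of graded free $A$-modules such that, for all $i\in\integ$,
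\begin{equation}\label{eq:complex}
F_i=\bigoplus_{j\ge0}H^j\Bigl(\Gr(\beta,\alpha),\bigwedge^{i+j}\xi\Bigr)\otimes A(-i-j),
\qquad H_{-i}(F_\bullet)\cong H^i(Z,\orb_Z).
\end{equation}

We also use the criterion of Kov\'acs \cite[Theorem 1]{Kov}, in the following form: if $f:Z\to X$ is a morphism of varieties with $Z$ smooth, and $\orb_X\to Rf_*\orb_Z$ is an isomorphism, then $X$ has rational singularities. (It is stated there over $\mathbb{C}$. This suffices, as the morphism to which we apply it is defined over $\mathbb{Q}$.) These results combine in the usual way; compare \cite[Theorem 5.1.3]{Wey} and \cite[Theorem 2.1]{LW}.

\begin{proposition}\label{prop:criterion}
Suppose that $F_i=0$ for $i<0$. Then $F_\bullet$ is the minimal free resolution of $B=H^0(Z,\orb_Z)$, and $\Spec B$ is normal with rational singularities. Furthermore:
\begin{itemize}
\item[(a)] if $F_0=A$, then $\Spec B=Y$;
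\item[(b)] if the general fiber of $Z\to Y$ is connected, then $\Spec B$ is the normalization of $Y$.
\end{itemize}
\end{proposition}

\begin{proof}
The ring $B$ is a normal domain because $Z$ is smooth and irreducible, and it is finite over its subring $k[Y]$ because $q$ is proper. By (\ref{eq:complex}), the complex $F_\bullet$ resolves $B$ and $H^i(Z,\orb_Z)=0$ for $i>0$. So the criterion of Kov\'acs applies to $f:Z\to\Spec B$.

In case (a) we have $B=k[Y]\,b$ for some $b\neq0$. Then $b^2\in k[Y]\,b$ gives $b\in k[Y]$, so $B=k[Y]$. For (b), note that $f$ is proper and dominant, hence surjective. The general fiber of the finite map $\Spec B\to Y$ is therefore connected, so it is a single point. In characteristic zero this makes the map birational.
\end{proof}

The bundle $\bigwedge^p\xi$ comes from a representation of $L=\prod_x\bigl(\GL(\beta_x)\times\GL(\gamma_x)\bigr)$ that is polynomial in the fibers of the $\mathcal{R}_x$ and $\mathcal{Q}_x^*$. By complete reducibility, it is a direct sum of bundles
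\[
\mathcal{S}(\underline\mu,\underline\nu)=\bigotimes_{x\in Q_0}S_{\mu(x)}\mathcal{R}_x\otimes S_{\nu(x)}\mathcal{Q}_x^* .
\]
Here $S_\mu$ denotes a Schur functor, and $\mu(x)$ and $\nu(x)$ are partitions with $\beta_x$ and $\gamma_x$ parts, zero parts being allowed.

Consider a single Grassmannian $\Gr(b,b+c)$, and partitions $\mu$ and $\nu$ with $b$ and $c$ parts. Put
\[
m_i=\mu_i-i+\tfrac12\quad(1\le i\le b),\qquad
n_j=-\nu_j+j-\tfrac12\quad(1\le j\le c),
\]
so that $m_1>m_2>\cdots$ and $n_1<n_2<\cdots$. Call $(\mu,\nu)$ \emph{regular} if these $b+c$ numbers are distinct. An \emph{inversion} is a pair $(i,j)$ with $m_i>n_j$, and $N(\mu,\nu)$ denotes the number of inversions.

Up to a common shift, $(n_c,\dots,n_1,m_1,\dots,m_b)$ is the weight $(-\nu_c,\dots,-\nu_1,\mu_1,\dots,\mu_b)$ plus $\rho=(b+c-1,\dots,1,0)$. In the regular case, $N(\mu,\nu)$ is the length of the permutation that sorts it into decreasing order. Bott's theorem \cite[Corollary 4.1.9]{Wey} therefore gives the following.

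\begin{theorem}[Bott]\label{thm:bott}
If $(\mu,\nu)$ is not regular, then $S_\mu\mathcal{R}\otimes S_\nu\mathcal{Q}^*$ has no cohomology. If it is regular, the cohomology is concentrated in degree $N(\mu,\nu)$.
\end{theorem}

\section{Resolutions of 1-step orbit closures}\label{sec:main}

We need one count at the vertices and one at the arrows. Write $|\mu|_r=\mu_1+\dots+\mu_r$.

The inversions of $(\mu,\nu)$ form a Young diagram. Let $d(\mu,\nu)$ be the length of its diagonal, that is, the number of inversions of the form $(l,l)$.

\begin{lemma}\label{lem:hooks}
If $(\mu,\nu)$ is regular and $d=d(\mu,\nu)$, then
\[
N(\mu,\nu)\le\sum_{l=1}^d(m_l-n_l)=|\mu|_d+|\nu|_d-d^2 .
\]
\end{lemma}

\begin{proof}
Group the inversions $(i,j)$ into hooks according to the value $l=\min(i,j)$. We have
\[
n_l\le n_j<m_i\le m_l,
\]
so $l\le d$. Label $(i,j)$ by $m_i$ if $j=l$, and by $n_j$ if $j>l$. By regularity, the labels in the $l$th hook are distinct elements of $\integ+\frac12$ in the interval $(n_l,m_l]$. So there are at most $m_l-n_l=\mu_l+\nu_l-(2l-1)$ of them. Now sum over $l$.
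\end{proof}

\begin{example}
Take $\mu=(4,2,0)$ and $\nu=(1,0,0)$, whose Durfee squares have sizes $2$ and $1$. Then $m=(\frac72,\frac12,-\frac52)$ and $n=(-\frac12,\frac32,\frac52)$. The inversions $(2,1),(1,1),(1,2),(1,3)$ form a single hook, with labels $\frac12,\frac72,\frac32,\frac52$. Thus $d=1$, and the lemma holds with equality.
\end{example}

\begin{lemma}\label{lem:arrows}
Let $\mathcal{S}(\underline\mu,\underline\nu)$ be a summand of $\bigwedge^p\xi$. For all $r,s\in\nat^{Q_0}$ with $r\le\beta$ and $s\le\gamma$,
\[
\sum_{x\in Q_0}\bigl(|\mu(x)|_{r_x}+|\nu(x)|_{s_x}\bigr)\le p+\sum_{a\in Q_1}r_{ta}s_{ha}.
\]
\end{lemma}

\begin{proof}
The $L$-module defining $\xi$ has a basis of weight vectors indexed by the positions in matrices $M_a$ of size $\beta_{ta}\times\gamma_{ha}$, one matrix for each arrow. The highest weight of our summand is a sum of the weights of $p$ distinct basis vectors. Put a $1$ in each of these $p$ positions and a $0$ elsewhere. Then $\mu(x)_i$ is the number of ones in the $i$th rows of the $M_a$ with $ta=x$, and $\nu(x)_j$ is the number of ones in the $j$th columns of the $M_a$ with $ha=x$.

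The left-hand side thus counts, in each $M_a$, the ones in the first $r_{ta}$ rows and then the ones in the first $s_{ha}$ columns. Only those in the upper left $r_{ta}\times s_{ha}$ corner are counted twice.
\end{proof}

\begin{theorem}\label{thm:main}
Let $Q$ be any quiver. Suppose that a summand $\mathcal{S}(\underline\mu,\underline\nu)$ of $\bigwedge^p\xi$ has non-zero cohomology in degree $N$, and define $d\in\nat^{Q_0}$ by $d_x=d(\mu(x),\nu(x))$. Then
\[
p-N\ge E_Q(d).
\]
Moreover, if $d=0$ then $N=0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:bott} and the K\"unneth formula, all pairs $(\mu(x),\nu(x))$ are regular and $N=\sum_xN(\mu(x),\nu(x))$. Lemma \ref{lem:hooks}, followed by Lemma \ref{lem:arrows} with $r=s=d$, gives
\[
N\le\sum_{x\in Q_0}\bigl(|\mu(x)|_{d_x}+|\nu(x)|_{d_x}-d_x^2\bigr)
\le p+\sum_{a\in Q_1}d_{ta}d_{ha}-\sum_{x\in Q_0}d_x^2=p-E_Q(d).
\]
If $d=0$, the first inequality reads $N\le0$.
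\end{proof}

A summand as in Theorem \ref{thm:main} contributes to the term $F_{p-N}$ of (\ref{eq:complex}). This is all we need to prove \cite[Theorems 3.6 and 3.7]{LW}.

\begin{theorem}\label{thm:dynkin}
The orbit closure of a 1-step representation $V$ of a Dynkin quiver is normal and has rational singularities. The complex $F_\bullet$ is the minimal free resolution of $k[\overline{\orb}_V]$, so $F_{\ge1}$ is that of the defining ideal.
\end{theorem}

\begin{proof}
Suppose that $p-N\le0$ in Theorem \ref{thm:main}. Since $E_Q$ is positive definite, we get $d=0$, hence $N=0$, hence $p=0$. So the only contribution to the terms $F_i$ with $i\le0$ comes from $H^0(\Gr(\beta,\alpha),\orb)=k$. Thus $F_0=A$ and $F_i=0$ for $i<0$, and Proposition \ref{prop:criterion}(a) applies.
\end{proof}

\begin{theorem}\label{thm:extended}
Let $V$ be a 1-step representation of an extended Dynkin quiver, with $q^{-1}(V)$ connected. Then $F_\bullet$ minimally resolves the coordinate ring of the normalization of $\overline{\orb}_V$, and this normalization has rational singularities.
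\end{theorem}

\begin{proof}
Here $E_Q\ge0$, so $F_i=0$ for $i<0$ by Theorem \ref{thm:main}. The fibers of $q$ over the dense open subset $\orb_V\subset Y$ are translates of $q^{-1}(V)$, so Proposition \ref{prop:criterion}(b) applies.
\end{proof}

\begin{remark}
By construction $d_x\le\min(\beta_x,\gamma_x)$. So for an arbitrary quiver, the proof of Theorem \ref{thm:dynkin} shows that $Y$ is normal with rational singularities, provided that $E_Q(d)>0$ for all non-zero $d\in\nat^{Q_0}$ with $d\le\beta$ and $d\le\gamma$. For an extended Dynkin quiver with minimal positive imaginary root $\delta$, this covers every case except those with both $\beta\ge\delta$ and $\gamma\ge\delta$.
\end{remark}

\section{The inequality of L\H{o}rincz and Weyman}\label{sec:durfee}

Nothing above depends on this section. Its purpose is to obtain \cite[Theorem 3.5]{LW} in its original form, whose statement involves Littlewood--Richardson products.

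Let $u_\lambda=\#\{i\mid\lambda_i\ge i\}$ be the size of the Durfee square of a partition $\lambda$. It is unchanged on passing to the conjugate partition $\lambda'$. We use two classical facts (see \cite{Ful}): if $S_\kappa$ occurs in $S_\lambda\otimes S_\pi$, then $\kappa$ contains $\lambda$ and $\pi$, and Weyl's inequality $\kappa_{i+j+1}\le\lambda_{i+1}+\pi_{j+1}$ holds for $i,j\ge0$. Taking $i=u_\lambda$ and $j=u_\pi$, we get
\begin{equation}\label{eq:weyl}
\max(u_\lambda,u_\pi)\le u_\kappa\le u_\lambda+u_\pi .
\end{equation}

\begin{theorem}\label{thm:durfee}
Let $Q$ be any quiver. For each arrow $a$, let $\lambda(a)$ be a partition with at most $\beta_{ta}$ rows and $\gamma_{ha}$ columns. For each vertex $x$, let $(\mu(x),\nu(x))$ be a regular pair of partitions with $\beta_x$ and $\gamma_x$ parts, such that $S_{\mu(x)}$ occurs in $\bigotimes_{ta=x}S_{\lambda(a)}$ and $S_{\nu(x)}$ occurs in $\bigotimes_{ha=x}S_{\lambda(a)'}$. Put $u_x=\max(u_{\mu(x)},u_{\nu(x)})$. Then
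\[
D:=\sum_{a\in Q_1}|\lambda(a)|-\sum_{x\in Q_0}N(\mu(x),\nu(x))\ \ge\ E_Q(u).
\]
\end{theorem}

Regularity is no restriction, since otherwise $D=+\infty$ by the convention of \cite{LW}.

\begin{proof}
First consider a single regular pair, and put $r=u_\mu$, $s=u_\nu$ and $d=d(\mu,\nu)$. Then $r$ is the number of positive $m_i$, and $s$ is the number of negative $n_j$, so $d$ lies between $r$ and $s$. Suppose that $s\le d\le r$. The numbers $n_{s+1},\dots,n_d,m_{d+1},\dots,m_r$ are $r-s$ distinct positive elements of $\integ+\frac12$, so their sum is at least $(r-s)^2/2$. Hence Lemma \ref{lem:hooks} gives
\[
N(\mu,\nu)\le\sum_{i\le r}m_i-\sum_{j\le s}n_j-\tfrac12(r-s)^2=|\mu|_r+|\nu|_s-rs-(r-s)^2 .
\]
Interchanging $\mu$ and $\nu$ preserves regularity and $N$, so this also holds when $r\le s$.

Now let $r$ and $s$ be the vectors with entries $r_x=u_{\mu(x)}$ and $s_x=u_{\nu(x)}$. By Cauchy's formula $\bigwedge(U\otimes W)=\bigoplus_\lambda S_\lambda U\otimes S_{\lambda'}W$, the bundle $\mathcal{S}(\underline\mu,\underline\nu)$ is a summand of $\bigwedge^p\xi$ for $p=\sum_a|\lambda(a)|$. Summing over the vertices and applying Lemma \ref{lem:arrows}, we find
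\begin{equation}\label{eq:mixed}
D\ge\langle r,s\rangle+\sum_{x\in Q_0}(r_x-s_x)^2 ,
\end{equation}
an estimate that also appears as a step in \cite{LW}. By (\ref{eq:weyl}),
\[
r_x\le\sum_{ta=x}u_{\lambda(a)}\le\sum_{ta=x}s_{ha},
\qquad
s_x\le\sum_{ha=x}u_{\lambda(a)}\le\sum_{ha=x}r_{ta}.
\]
Write $u=r+v=s+w$. The vectors $v$ and $w$ are non-negative with disjoint supports, so $\langle v,w\rangle\le0$. The preceding inequalities give
\[
\langle v,s\rangle\le\sum_x v_x(s_x-r_x),\qquad
\langle r,w\rangle\le\sum_x w_x(r_x-s_x).
\]
Since $w-v=r-s$, we conclude from (\ref{eq:mixed}) that
\[
E_Q(u)=\langle r+v,s+w\rangle\le\langle r,s\rangle+\sum_x(r_x-s_x)^2\le D.\qedhere
\]
\end{proof}

\begin{thebibliography}{10}

\bibitem{BZ1}
G.~Bobi\'nski and G.~Zwara, \emph{Normality of orbit closures for Dynkin quivers of type $\mathbb{A}_n$}, Manuscripta Math. \textbf{105} (2001), 103--109.

\bibitem{BZ2}
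G.~Bobi\'nski and G.~Zwara, \emph{Schubert varieties and representations of Dynkin quivers}, Colloq. Math. \textbf{94} (2002), 285--309.

\bibitem{Ful}
W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

\bibitem{Kov}
S.~J. Kov\'acs, \emph{A characterization of rational singularities}, Duke Math. J. \textbf{102} (2000), 187--191.

\bibitem{Las}
A.~Lascoux, \emph{Syzygies des vari\'et\'es d\'eterminantales}, Adv. Math. \textbf{30} (1978), 202--237.

\bibitem{LW}
A.~C. L\H{o}rincz and J.~Weyman, \emph{Free resolutions of orbit closures of Dynkin quivers}, Trans. Amer. Math. Soc. \textbf{372} (2019), 2715--2734. Statements are numbered as in arXiv:1801.00193.

\bibitem{Rin}
C.~M. Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Mathematics, vol. 1099, Springer, Berlin, 1984.

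\bibitem{Sch}
A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) \textbf{65} (1992), 46--64.

\bibitem{Sut}
K.~Sutar, \emph{Orbit closures of source-sink Dynkin quivers}, Int. Math. Res. Not. (2015), no.~11, 3423--3444; arXiv:1112.0769.

\bibitem{Wey}
J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics, vol. 149, Cambridge University Press, Cambridge, 2003.

\end{thebibliography}

\end{document}
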